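\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\Or}{\mathcal O}
\newcommand{\Pe}{\mathcal P}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[Universal equations for integral points]{Universal equations for motivic polylogarithms of few integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper asks how many solutions of the unit equation it takes before their motivic polylogarithms satisfy an equation depending only on the number $s$ of primes. Brown \cite{Br} obtained such an equation from the motivic fundamental group, and estimated that it involves roughly $\exp(s^{1+\epsilon})$ solutions. We prove that $s$ solutions suffice and that $s-3$ do not. We also give an equation in closed form in $O(s^3\log^4 s)$ solutions. Both equations involve only logarithms and extend to all number fields, whereas the dimension count of \cite[\S8]{Br} needs a totally real field.

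In outline, the gain comes from using heights. Any $m\approx s\log s$ integral points of large height form a zero of high order of a polynomial with small coefficients. If their heights are far apart, this contradicts Roth's lemma. If their heights are close, it forces linear relations between their valuations.

\subsection{The unit equation}
Let $X=\mathbb P^1\backslash\{0,1,\infty\}$, let $S$ be a finite set of primes of a number field $K$, and put
$$X_S=\{x\in K : x,\ 1-x\in\Or_S^\times\}\ ,\qquad s=\rk\Or_S^\times\ .$$
We assume $s\geq1$. If $K=\Q$ then $s=|S|$. A point $x\in X_S$ has unipotent periods $\log^\uu(x)$ and $\Li_n^\uu(x)$, which lie in a graded ring $\Pe_S^\uu$.

For $K=\Q$ and $k>2s-1$, Brown's theorem \cite[Theorem 1.1]{Br} provides integers $w$ and $N$, depending on $s$ and $k$, such that
\begin{equation}\label{det}
\det\big(P_i(x_j)\big)_{1\leq i,j\leq N}=0\qquad\hbox{for all }x_1,\ldots,x_N\in X_S
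\end{equation}
whenever the $P_i$ are linearly independent polynomials of weight $w$ in $\log^\uu,\Li_1^\uu,\ldots,\Li_k^\uu$. Its purpose is to turn $N-1$ known points into a constraint on the others. The drawback, pointed out in \cite[\S9.6]{Br}, is that $N$ may exceed $|X_S|$, and then (\ref{det}) says nothing.

Define a \emph{universal equation in $N$ points} to be a non-zero polynomial over $\Q$ in the symbols $\log^\uu(x_j)$, $\Li_n^\uu(x_j)$, where $j\leq N$, which vanishes on $X_S^N$ for every set $S$ of $s$ rational primes. The determinant (\ref{det}) is an example. Let $N(s)$ be the least $N$ for which a universal equation exists.

\begin{thm}\label{thmopt}
\emph{(1)} For every $s$ there is an integer $B=B(s)$ with the following property. If $K=\Q$ and $N=s$, or if $K$ is any number field and $N=s+1$, then all $x_1,\ldots,x_N\in X_S$ satisfy
\begin{equation}\label{eqopt}
\prod_{\substack{(a,b)\in\Z^{2N}\\ 0<|(a,b)|_\infty\leq B}}\ \sum_{j=1}^N\big(a_j\log^\uu(x_j)+b_j\,\Li_1^\uu(x_j)\big)=0\ .
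\end{equation}

\emph{(2)} One has $s-2\leq N(s)\leq s$. If there are infinitely many Mersenne primes, then $N(s)=s$.
\end{thm}

The content of (1) is that $B$ does not depend on $K$ or $S$. The left side of (\ref{eqopt}) is symmetric in the $x_j$. Multiplied by $\prod_{i<j}(\log^\uu x_i-\log^\uu x_j)$, it becomes a linear combination of determinants (\ref{det}) of size $N$, in which the $P_i$ are monomials of various degrees in $\log^\uu$ and $\Li_1^\uu$.

\subsection{Effectivity}
Our proof gives no value for $B(s)$. If polynomially many points are allowed, everything becomes explicit.

\begin{thm}\label{thmexp}
Let $K$ be any number field, and put
$$m=\lceil144(s+1)\log(2s+2)\rceil\ ,\qquad N=\lceil18(s+1)m^2(\log_2m)^2\rceil=O(s^3\log^4(2s))\ .$$
Then all $x_1,\ldots,x_N\in X_S$ satisfy
\begin{equation}\label{eqexp}
\prod_{0\neq\varepsilon\in\{-1,0,1\}^N}\ \sum_{j=1}^N\varepsilon_j\log^\uu(x_j)=0\ .
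\end{equation}
\end{thm}

Taking a maximal family of points whose logarithms satisfy no non-trivial relation with coefficients $0,\pm1$, we obtain the following.

\begin{cor}\label{corgen}
With $N$ as in theorem \ref{thmexp}, there are $n<N$ points $x_1,\ldots,x_n\in X_S$ such that every $x\in X_S$ is a root of unity times $\prod_j x_j^{\varepsilon_j}$, with $\varepsilon_j\in\{-1,0,1\}$.
\end{cor}

Thus polynomially many points yield an equation for all the others, namely $\prod_\varepsilon\big(\log^\uu x-\sum_j\varepsilon_j\log^\uu x_j\big)=0$. It is monic in $\log^\uu x$, so its $p$-adic period is never the zero equation.

One might have hoped to keep a single determinant. This is impossible, whatever the depth, the weights or the choice of polynomials.

\begin{thm}\label{thmdet}
Let $\epsilon>0$ and let $s$ be large in terms of $\epsilon$. Let $P_1,\ldots,P_N\in\Q[\log^\uu,\Li_1^\uu,\Li_2^\uu,\ldots]$ be linearly independent. If \emph{(\ref{det})} holds for every set $S$ of $s$ rational primes, then $N\geq\exp(s^{1/2-\epsilon})$.
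\end{thm}

\subsection{Earlier work}
A bound $|X_S|\leq M$ gives $N(s)\leq M+1$, by a Vandermonde determinant. The best published estimate for $N(s)$ known to us arises in this way. It is $O(45^s)$, from the refinement \cite{HKPW} of Evertse's theorem \cite{Ev84}; the Chabauty--Kim bounds of \cite{Be,BCL} are larger. Counting points cannot give a polynomial estimate, since $|X_S|$ can exceed $\exp(s^{2-\sqrt2-\epsilon})$ \cite{KS}. For the same reason, theorem \ref{thmexp} is not vacuous. The equations computed in \cite{CDC,JLSWZ} for $s\leq2$ are of another kind: they involve one point, and their coefficients are periods depending on $S$.

The proof of theorem \ref{thmexp} uses Roth's method, with the law of large numbers applied at each place as in Faltings and W\"ustholz \cite{FW}. We avoid sorting the points into exponentially many approximation classes. The last step is the dissociated set argument of additive combinatorics.

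Theorem \ref{thmopt} (1) rests on corollary \ref{corZP}, which is the case of points of bounded degree in the Zilber--Pink conjecture for tori. Stoll \cite[\S2]{St} makes similar use of that conjecture for curves. Its abelian version is the subject of the preprint \cite{OA}, and \cite{ZP} reports an announcement by Alp\"oge, without published proof, for mixed Shimura varieties. We claim no priority for corollary \ref{corZP}, and prove it for want of a reference. The proof combines the Vojta--Faltings method with moving targets \cite{Fa,Vo,Di} and Habegger's use of Ax's theorem \cite{Ha}. The passage to several copies of a point is in the spirit of \cite{BHMZ}. Theorems \ref{thmexp} and \ref{thmdet} are independent of this material.

\section{Background on periods and heights}

\subsection{Unipotent periods}\label{sectper}
The ring $\Pe_S^\uu$ is the affine ring of a graded pro-unipotent group $U_S$ \cite[\S3.4]{Br}. Its part of degree one is $\Or_S^\times\otimes\Q$, with $\log^\uu(z)=z\otimes1$ and $\Li_1^\uu(x)=-\log^\uu(1-x)$. So a factor of (\ref{eqopt}) or (\ref{eqexp}) vanishes exactly when the corresponding monomial in the $x_j$ and $1-x_j$ is a root of unity.

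The rest of this subsection is needed only in \S\ref{sectlower}, and we take $K=\Q$. Let $\Pi$ be the unipotent group with affine ring $\Q[L_0,\ldots,L_k]$, where $L_0$ is primitive and
$$\Delta L_n=1\otimes L_n+\sum_{i=0}^{n-1}L_{n-i}\otimes L_0^i/i!\qquad(n\geq1)\ .$$
Its Lie algebra has a basis $e_0,\ldots,e_k$ dual to the $L_n$, with $[e_n,e_0]=e_{n+1}$ for $1\leq n<k$. By the coproduct formula of \cite[\S9.3]{Br}, each $x\in X_S$ defines a homomorphism
$$\phi_x=(\log^\uu x,\Li_1^\uu x,\ldots,\Li_k^\uu x):U_S\longrightarrow\Pi\ .$$
For $A\subset X_S$, let $G_A\subset\Pi^A$ be the image of $U_S$. A polynomial in the periods of the points of $A$ is zero in $\Pe_S^\uu$ if and only if it vanishes on $G_A$. For $q\in S$, the valuation $v_q$ on the part of degree one defines $\nu_q\in\mathrm{Lie}\,U_S$, and
\begin{equation}\label{nu}
d\phi_x(\nu_q)=v_q(x)\,e_0-v_q(1-x)\,e_1\ .
\end{equation}

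\subsection{Heights}
For a place $v$ of a number field $L$, let $|\cdot|_v$ extend the usual absolute value on $\Q$, and put $\delta_v=[L_v:\Q_v]/[L:\Q]$. A non-zero vector $b$ has height $h(b)=\sum_v\delta_v\log\max_i|b_i|_v$. The height of a number $z$ is that of $(1,z)$, and the height of a polynomial is that of its vector of coefficients. A root of $f\neq0$ has height at most $h(f)+\log2$.

Let $f$ be a non-zero polynomial or power series in blocks of variables $t_1,\ldots,t_g$. Its \emph{index} at $\tau$ for weights $d_1,\ldots,d_g$ is the least value of $\sum_j|\kappa_j|/d_j$ over the monomials $(t-\tau)^\kappa$ occurring in its expansion. We use four known results.

\smallskip
\noindent(R) \emph{Roth's lemma} \cite[Theorem 3]{Ev95}. Let $m\geq2$, $0<\Theta\leq1$, and let $d_1,\ldots,d_m$ be positive integers with $d_i/d_{i+1}\geq2m^2/\Theta$. Let $0\neq f\in\Z[T_1,\ldots,T_m]$ have degree at most $d_i$ in $T_i$, and let $\|f\|_2$ be the Euclidean norm of its coefficients. If $x\in\Qb^m$ satisfies
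$$d_ih(x_i)>(3m^2/\Theta)^m\,(d_1+\cdots+d_m+\log\|f\|_2)\qquad\hbox{for all }i\ ,$$
then $f$ has index less than $m\Theta$ at $x$.

\smallskip
\noindent(P) \emph{The product theorem} (\cite[\S3]{Fa}, \cite[Corollary in \S1]{Ev95}). Given $\epsilon>0$ and the sizes of $g$ blocks of variables, there is a constant $c$ as follows. Let $0\neq f\in\Qb[t_1,\ldots,t_g]$ have degree at most $d_j$ in $t_j$, where $d_j/d_{j+1}\geq c$. If $f$ has index at least $\epsilon$ at an algebraic point $\tau$, then some $\tau_j$ is a zero of a non-zero polynomial of degree at most $c$ and height at most $c(h(f)+d_1+\cdots+d_g)/d_j$.

The references give a proper subvariety with such bounds, and its Chow form gives the polynomial. For $g=1$, add a dummy variable and give it a value of very large height.

\smallskip
\noindent(S) \emph{Siegel's lemma} \cite[\S2.9]{BG}. Consider at most $n/2$ homogeneous linear equations in $n$ unknowns. If the coefficients are integers bounded by $C\geq1$, there is a non-zero integer solution bounded by $nC$. If they lie in a number field $L$ and together have height at most $\eta$, there is a non-zero solution of height at most $\eta+\log n+\log|\mathrm{disc}\,L|$.

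\smallskip
\noindent(V) A non-zero algebraic number of degree at most $d$ and height less than $1/(3d^2)$ is a root of unity. This is a weak form of Voutier's bound \cite{Vou}.

\section{Main argument: the explicit equation}

Let $\Sigma$ consist of $S$ and the archimedean places of $K$. Put $\sigma=|\Sigma|=s+1$, so that $[K:\Q]\leq2\sigma$. Throughout this section $m=\lceil144\sigma\log(2\sigma)\rceil\geq400$.

\subsection{Local heights}
For $x\in X_S$, let $H(x)$ be the height of the vector $(x,1-x,1)$. Then $h(x)\leq H(x)\leq h(x)+\log2$. For each place $v$, choose distinct polynomials $\ell_v,\ell'_v$ among $T$, $1-T$, $1$ whose values at $x$ are respectively the smallest and the largest for $|\cdot|_v$. Put
$$\mu_v(x)=\delta_v\log|\ell'_v(x)/\ell_v(x)|_v\geq0\ .$$
This vanishes for $v\notin\Sigma$. The middle one of the three absolute values equals the largest if $v$ is finite, and is at least half of it otherwise. The product formula for $x(1-x)$ therefore gives
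\begin{equation}\label{mass}
3H(x)-\log2\ \leq\ \sum_{v}\mu_v(x)\ \leq\ 3H(x)\ .
\end{equation}

\subsection{An auxiliary polynomial}
The following lemma makes no assumption on how the mass (\ref{mass}) of each point is distributed among the places.

\begin{lem}\label{lemaux}
Let $x_1,\ldots,x_m\in X_S$ have heights $H_i=H(x_i)\geq64$. Let $d_1,\ldots,d_m$ be positive integers with sum $|d|$, such that $D\leq d_iH_i\leq2D$ for some $D>0$ and all $i$. Then there is a non-zero $f\in\Z[T_1,\ldots,T_m]$, of degree at most $d_i$ in $T_i$ and with coefficients bounded by $4^{|d|}$, whose index at $(x_1,\ldots,x_m)$ is at least $m/32$.
\end{lem}

\begin{proof}
Write $\ell_{vi},\ell'_{vi},\mu_{vi}$ for the data attached to $x_i$, and put $\mathcal H=\sum_id_iH_i\geq mD$. The polynomials of the given degrees form a lattice of rank $n=\prod_i(d_i+1)\leq2^{|d|}$. For each $v$ it has the basis
$$\prod_i\ell_{vi}(T_i)^{e_i}\,\ell'_{vi}(T_i)^{d_i-e_i}\ ,\qquad0\leq e_i\leq d_i\ .$$
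The coordinates of a monomial in this basis have absolute values summing to at most $2^{|d|}$. For $v\in\Sigma$, call the exponent $e$ \emph{bad at $v$} if
$$\sum_i\mu_{vi}e_i<\frac12\sum_i\mu_{vi}d_i-\beta_v\ ,\qquad\hbox{where}\quad\beta_v=\Big(\frac{\log(2\sigma)}2\sum_i\mu_{vi}^2d_i^2\Big)^{1/2}.$$
By Hoeffding's inequality, at most $n/(2\sigma)$ exponents are bad at $v$. By (S) there is $f\neq0$, with coefficients bounded by $4^{|d|}$, whose bad coordinates vanish at every $v\in\Sigma$. Since $\sum_i(d_iH_i)^2\leq2D\mathcal H\leq2\mathcal H^2/m$, the Cauchy--Schwarz inequality and (\ref{mass}) give
$$\sum_{v\in\Sigma}\beta_v\leq\Big(\frac{\sigma\log(2\sigma)}2\sum_i9d_i^2H_i^2\Big)^{1/2}\leq3\mathcal H\Big(\frac{\sigma\log(2\sigma)}m\Big)^{1/2}\leq\frac{\mathcal H}4\ .$$

Let $c\neq0$ be the coefficient of $\prod_i(T_i-x_i)^{\kappa_i}$ in $f$. In one variable, the coefficient of $(T-x)^\kappa$ in $\ell_v^e(\ell_v')^{d-e}$ is a sum of at most $2^d$ terms. As $|\ell'_v(x)|_v\geq1$, each has absolute value at most $|\ell'_v(x)|_v^d\,|\ell_v(x)/\ell'_v(x)|_v^{e-\kappa}$. The coordinates of $f$ in the basis at $v$ are integers whose absolute values sum to at most $16^{|d|}$. Hence
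$$\delta_v\log|c|_v\leq\delta_v\log C_v+\sum_i\Big(d_i\delta_v\log|\ell'_{vi}(x_i)|_v-\frac12\mu_{vi}d_i+\mu_{vi}\kappa_i\Big)+\beta_v\ ,$$
where $C_v=32^{|d|}$ for archimedean $v$ and $C_v=1$ otherwise. This also holds for $v\notin\Sigma$, with $\beta_v=0$. Summing over $v$ and using (\ref{mass}),
$$0\leq\tfrac{11}2|d|\log2+\mathcal H-\tfrac32\mathcal H+3\sum_i\kappa_iH_i+\tfrac14\mathcal H\ .$$
The first term is at most $4|d|\leq\mathcal H/16$. So $\sum_i\kappa_iH_i\geq\mathcal H/16\geq mD/16$. Since $H_i\leq2D/d_i$, we get $\sum_i\kappa_i/d_i\geq m/32$.
\end{proof}

\subsection{Points of different heights}
Put $H_0=(10m)^{2m}$.

\begin{lem}\label{lemfar}
There are no $x_1,\ldots,x_m\in X_S$ with $H(x_1)\geq H_0$ and $H(x_{i+1})\geq128m^2H(x_i)$ for all $i<m$.
\end{lem}

\begin{proof}
Apply lemma \ref{lemaux} with $D=H_m$ and $d_i=\lceil D/H_i\rceil$. Then $d_i/d_{i+1}\geq64m^2$ and $d_ih(x_i)\geq D/2$, while
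$$|d|+\log\|f\|_2\leq3|d|\leq6d_1\leq12D/H_0\ .$$
Since $H_0>24(96m^2)^m$, (R) applies with $\Theta=1/32$. It says that the index is less than $m/32$, a contradiction.
\end{proof}

\subsection{Points of similar heights}

\begin{lem}\label{lemnear}
Let $n=\lceil6m\sigma\log_2m\rceil$, and let $x_1,\ldots,x_n\in X_S$. Suppose that the $H(x_j)$ all lie in $[0,H_0)$, or all lie in $[D,2D)$ for some $D\geq H_0$. Then $\prod_jx_j^{\varepsilon_j}$ is a root of unity for some non-zero $\varepsilon\in\{-1,0,1\}^n$.
\end{lem}

\begin{proof}
Write $x_I=\prod_{j\in I}x_j$. We claim that, for each $v\in\Sigma$, the $2^n$ numbers $\log|x_I|_v$ are covered by $(3n)^{2m}$ intervals of length $m^{-3}$.

In the first case $\big|\log|x_j|_v\big|\leq[K:\Q]H_0\leq mH_0/2$. So $nm^4H_0$ intervals suffice, and this is at most $(3n)^{2m}$ because $n\geq10m$.

In the second case, apply lemma \ref{lemaux} to any $m$ of the points, with all $d_i=1$. They satisfy a non-trivial relation $\sum_Ic_Ix_I=0$ with integers $|c_I|\leq4^m$. The two largest terms for $|\cdot|_v$ differ by a factor of at most $2^m$, and their coefficients by a factor of at most $4^m$. So any $m$ indices support a non-zero vector $\varepsilon$, with entries $0,\pm1$, such that
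$$\Big|\sum_j\varepsilon_j\log|x_j|_v\Big|\leq3m\ .$$
Let $J$ be a maximal set of indices supporting no such vector. Then $|J|<m$. By maximality, every $\log|x_i|_v$ is within $3m$ of a combination of the $\log|x_j|_v$, $j\in J$, with coefficients $0,\pm1$. Hence every $\log|x_I|_v$ is within $3mn$ of one of $(2n+1)^{m-1}$ numbers. So $(2n+1)^{m-1}\cdot6m^4n\leq(3n)^{2m}$ intervals suffice, and the claim is proved.

Now $3n<m^3$, so that $(3n)^{2m\sigma}<m^{6m\sigma}\leq2^n$. Therefore two distinct sets $I,I'$ fall in the same interval for every $v\in\Sigma$. The $S$-unit $x_I/x_{I'}$ has height at most $\sigma m^{-3}<1/(12\sigma^2)$. By (V) it is a root of unity.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmexp}]
By lemma \ref{lemfar} and a greedy choice, those $H(x_j)$ which are at least $H_0$ are covered by $m-1$ intervals $[D,128m^2D)$ with $D\geq H_0$. Each of these is covered by $\lceil\log_2(128m^2)\rceil\leq3\log_2m$ intervals $[D',2D')$. Together with $[0,H_0)$, this makes at most $3m\log_2m$ intervals. One of them contains the heights of at least $6m\sigma\log_2m$ of the points, and lemma \ref{lemnear} applies.
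\end{proof}

\section{Some linear algebra of logarithmic forms}

Let $C_0\supset\R$ be an algebraically closed field. For $1\leq j\leq g$, let $V_j$ be an irreducible subvariety of dimension $n_j$ of a torus over $C_0$ with character group $M_j=\Z^{\rho_j}$. Put
$$W=\prod_jV_j\ ,\quad M=\bigoplus_jM_j\ ,\quad n=\sum_jn_j\ ,\quad F=C_0(W)\ .$$
For $\lambda\in M$, write $u^\lambda\in F$ for the corresponding monomial in the coordinates. Let $\omega:F\otimes M\to\Omega_{F/C_0}$ be the $F$-linear map with $\omega(\lambda)=d\log u^\lambda$. We say that a real subspace $R\subset M_\R$ \emph{spans $W$} if $\omega(R)$ spans $\Omega_{F/C_0}$ over $F$.

\subsection{Passing to a quotient}
The first lemma adapts the argument of Ax \cite{Ax} so as to respect the product structure.

\begin{lem}\label{lemAx}
Suppose that $\dim R>n$. Then there are subgroups $M'_j\subset M_j$, not all zero, such that $R\cap\bigoplus_jM'_{j,\R}$ spans $\prod_jV'_j$. Here $V'_j$ is the closure of the image of $V_j$ in the torus with character group $M'_j$.
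\end{lem}

\begin{proof}
Choose $M'=\bigoplus M'_j$ of least rank such that $\omega$ is not injective on $F\otimes_\R(R\cap M'_\R)$. In characteristic zero, linear dependence of differentials is unaffected by field extension. So we may assume that $M'=M$.

Let $\mathcal K=\ker\omega\cap(F\otimes_\R R)$. Choose $0\neq\xi\in\mathcal K$ with minimal support and with one coordinate equal to $1$. Derivations of $F/C_0$ act on $F\otimes M$ coordinatewise and preserve $F\otimes_\R R$. By minimality of the support, a derivation which maps $\xi$ into $\mathcal K$ kills $\xi$.

Let $\partial$ be a derivation which pairs to zero with $\omega(R)$. We must show that $\partial=0$. The forms in $\omega(R)$ are closed, so their Lie derivatives along $\partial$ vanish. Taking the Lie derivative of $\omega(\xi)=0$ gives $\omega(\partial\xi)=0$. Hence $\partial\xi=0$.

Write $\partial=\sum_i\partial_i$, where $\partial_i$ kills $C_0(V_j)$ for $j\neq i$. We have $\ker\omega=\bigoplus_j\mathcal N_j$, where $\mathcal N_j\subset F\otimes M_j$ is defined over $C_0(V_j)$. Write $\xi=\sum_j\xi_j$ accordingly. Then $\partial_i\xi_j\in\mathcal N_j$ for $i\neq j$, and so also $\partial_j\xi_j=-\sum_{i\neq j}\partial_i\xi_j\in\mathcal N_j$. Thus $\partial_i\xi\in\mathcal K$, whence $\partial_i\xi=0$ for all $i$.

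Let $C\subset F$ be the common field of constants of the $\partial_i$. It is algebraically closed in $F$. The group $M''=\{\lambda:u^\lambda\in C\}$ is the direct sum of its intersections with the $M_j$, because $\partial_i\log u^\lambda=\partial_i\log u^{\lambda_i}$. Write $\xi=\sum_ac_a\otimes\lambda^{(a)}$ with $\lambda^{(a)}\in M$ and with $c_a\in C$ linearly independent over $\Q$. A relation $\sum_ac_a\,d\log u^{\lambda^{(a)}}=0$ in $\Omega_{F/C}$ with such coefficients forces every $u^{\lambda^{(a)}}$ to be algebraic over $C$ \cite[Proposition 4]{Ro}. So $\xi\in F\otimes M''$. By minimality $M''$ has full rank. Therefore $\partial$ kills all the coordinates.
\end{proof}

\subsection{Independent monomials}

\begin{lem}\label{lemval}
Let $C_0=\C$, and let $R$ span $W$. Suppose that any $n_j+1$ coordinates on $V_j$ satisfy a non-zero polynomial relation of degree at most $\Delta$. Then there are surjections $\pi_j:M_j\to\Z^{n_j}$, taken from a finite list depending only on $\rho_j$ and $\Delta$, such that $\pi=\bigoplus_j\pi_j$ has the following properties: $\pi(R)=\R^n$, and monomials $u^\lambda$ with distinct values $\pi(\lambda)$ are linearly independent on $W$.
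\end{lem}

\begin{proof}
Let $V$ be an irreducible complex variety of dimension $a$, and let $\xi\in\bigwedge^a\C(V)^\times$ have $d\log\xi\neq0$. We claim that $(\wedge^av)(\xi)\neq0$ for some valuation $v$ of $\C(V)/\C$ with values in $\Z^a$, ordered lexicographically.

This is trivial if $a=0$. If $a>0$, take a smooth projective model on which the functions in $\xi$ are units outside a normal crossings divisor. The logarithmic form $d\log\xi$ has a non-zero class in the cohomology of the complement \cite[\S3.2]{De}, and this class is $(2\pi i)^a$ times a rational one. If the form had no pole, the class would lie in $F^a\cap\overline F{}^a$ of a pure Hodge structure of weight $a$, which is zero. So the form has a non-zero residue along some component $E$. Write $\xi=\varpi\wedge\xi'+\xi''$, where $\varpi$ is a uniformiser at $E$ and $\xi',\xi''$ involve only units at $E$. The residue is $d\log(\xi'|_E)$. Composing $\mathrm{ord}_E$ with a valuation for $\xi'|_E$ proves the claim by induction.

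By the claim, the map $d\log$ on $\bigwedge^{n_j}M_j$ is a finite sum of fixed forms multiplied by functionals $\wedge^{n_j}v_j$. Choose $\lambda^{(1)},\ldots,\lambda^{(n)}\in R$ with $\bigwedge_i\omega(\lambda^{(i)})\neq0$. This form is the image of the component of $\bigwedge_i\lambda^{(i)}$ in $\bigotimes_j\bigwedge^{n_j}M_{j,\R}$. So some functional $\bigotimes_j\wedge^{n_j}v_j$ is non-zero on that component. In other words, $v=\bigoplus_jv_j$ maps $R$ onto $\R^n$. Monomials with distinct values of $v$ are linearly independent, as one sees from their leading terms in $\bigotimes_j\C(V_j)$.

Let $\pi_j$ be the quotient of $M_j$ by the kernel of $v_j$. Pick $n_j$ coordinates with independent valuations. In a relation between these and a further coordinate, two monomials have the same valuation. This gives a vector of the kernel with entries bounded by $\Delta$, which involves the further coordinate. These $\rho_j-n_j$ vectors span the kernel over $\Q$, so there are finitely many possibilities for it.
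\end{proof}

\section{Main argument: the optimal number of points}

\subsection{Families of algebraic numbers}
Fix an ultrafilter on a set of indices. Let ${}^*\Qb\subset{}^*\C$ be the ultrapowers, that is, families of numbers up to equality at almost all indices. These fields are algebraically closed, and contain $\Qb$ and $\C$ respectively as constant families. The terms of a family are its \emph{members}. The symbols $O$, $o$, $\asymp$ and the word `unbounded' refer to limits along the ultrafilter. A variety over ${}^*\Qb$ is given by finitely many equations, so it too has members. Constructible properties, such as irreducibility, dimension, or the degree of a map, pass to almost all of them.

A finitely generated group $\Gamma\subset{}^*\Qb^\times$ has \emph{members of rank at most $r$} if, at almost every index, the members of a set of generators generate a group of rank at most $r$.

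\begin{prop}\label{propH}
Let $\Gamma\subset{}^*\Qb^\times$ be finitely generated, with members of rank at most $r$. Suppose that every element of $\Gamma$ other than $1$ has unbounded height. Then $\rk\Gamma\leq r+\td\Q(\Gamma)$.
\end{prop}

We suppose the contrary, and reach a contradiction in \S\S\ref{sectscales}--\ref{sectend}.

\subsection{Separating the heights}\label{sectscales}
For a positive family $\eta$, the elements of height $O(\eta)$ form a saturated subgroup of $\Gamma$. These subgroups form a finite chain. Splitting it, we get $\Gamma=\Gamma_1\times\cdots\times\Gamma_g$ and unbounded families $h_1,\ldots,h_g$ with $h_j=o(h_{j+1})$, such that every element of $\Gamma_j\backslash\{1\}$ has height $\asymp h_j$. Let $x_j$ be a basis of $\Gamma_j$, which identifies it with $M_j=\Z^{\rho_j}$, and put $x=(x_1,\ldots,x_g)$.

The elements of ${}^*\Qb$ of height $o(h_j)$ form an algebraically closed field $K_j$. Let $V_j\subset\G_m^{\rho_j}$ be the variety over $K_j$ with generic point $x_j$, and let $n_j\geq1$ be its dimension. Since $K_j$ contains $\Gamma_1,\ldots,\Gamma_{j-1}$, we have $n=\sum_jn_j\leq\td\Q(\Gamma)$.

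For $\lambda\in M_\R$, define member by member
$$\theta\lambda=(\lambda_j/h_j)_j\ ,\qquad\|\lambda\|=\sum_v\delta_v\,\big|\langle\theta\lambda,\log|x|_v\rangle\big|=O(|\lambda|)\ ,$$
and let $R=\{\lambda\in M_\R:\|\lambda\|=o(1)\}$. Almost every member of this seminorm vanishes on $\rk\Gamma-r$ orthonormal vectors. Their limits lie in $R$, so $\dim R\geq\rk\Gamma-r>n$.

Apply lemma \ref{lemAx} over ${}^*\C$. Replace each $\Gamma_j$ by the subgroup corresponding to $M'_j$, and discard the trivial ones. We may then assume that $g\geq1$ and that $R$ spans $W=\prod_jV_j$; the inequality $\dim R>n$ is no longer needed. Spanning is the non-vanishing of a Jacobian, so $R$ spans almost every member of $W$. By the finiteness in lemma \ref{lemval}, one map $\pi$ serves for almost all members.

\subsection{An auxiliary relation}
From now on, polynomials are constructed member by member. Let $D$ be a family of real numbers with $h_g=o(D)$, and put $d_j=D/h_j$.

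Let $R_1$ be the unit ball of $R$. Since $\pi$ commutes with scaling the blocks, $\pi(D\theta R_1)$ contains a box with sides $\asymp d_j$ in the $j$-th block. For a large constant $c_0$, lift the points of $c_0\Z^n$ in this box to $D\theta R_1$, and round them to points of $M$. This gives a set $\Lambda\subset M$ on which $\pi$ is injective, with
\begin{equation}\label{Lambda}
|\Lambda|\asymp\prod_jd_j^{n_j}\ ,\qquad|\lambda_j|=O(d_j)\ \hbox{ for }\lambda\in\Lambda\ ,\qquad h\big((x^\lambda)_{\lambda\in\Lambda}\big)=o(D)\ .
\end{equation}
Indeed, the last height is at most $D\sum_i\|\lambda^{(i)}\|+O(h_g)$, where the $\lambda^{(i)}$ form an orthonormal basis of $R$.

Choose a transcendence basis $t_j$ of $K_j(V_j)$ among the coordinates, and let $\tau_j$ be its value at $x_j$. Choose a basis of $K_j(V_j)$ over $K_j(t_j)$ consisting of monomials and containing $1$. Multiplication by a coordinate or its inverse is given by a matrix over $K_j[t_j]$ divided by a common denominator $q_j\in K_j[t_j]$. The products of these bases form a basis $\mathbf w$ of the function field of $W$ over the rational functions in $t=(t_1,\ldots,t_g)$.

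Let $Q$ be a Laurent polynomial whose exponents satisfy $|\lambda_j|_1\leq e_j$, for integers $e_j=O(d_j)$. Let $\widetilde Q$ be the matrix of multiplication by $Q\prod_jq_j^{e_j}$. It has fixed size, its entries are polynomials of degree $O(d_j)$ in $t_j$, and it vanishes exactly when $Q$ vanishes on $W$. Its $O(\prod_jd_j^{n_j})$ coefficients are linear forms in the coefficients of $Q$. These forms come from products of $O(d_j)$ fixed matrices over $K_j[t_j]$, so together they have height $\sum_jO(d_j)\,o(h_j)=o(D)$. They are defined over a number field which depends on the member but not on $D$. We take $D$ so large that the logarithm of its discriminant is $o(D)$.

Let $z$ be a coordinate on $V_1$, let $J$ be a fixed positive integer, and put $a=\lfloor d_1/J\rfloor$. We look for linear combinations $Q_0,\ldots,Q_{J-1}$ of the $u^\lambda$, $\lambda\in\Lambda$, such that
\begin{equation}\label{rel}
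\sum_{i=0}^{J-1}z^{ia}Q_i=0\qquad\hbox{on }W\ .
\end{equation}
There are $J|\Lambda|$ unknowns and $O(\prod_jd_j^{n_j})$ equations, with an implied constant independent of $J$. For $J$ large, (S) gives a non-zero solution whose coefficients together have height $o(D)$. By lemma \ref{lemval}, one of the $Q_i$, say $Q$, is not zero on $W$.

\subsection{Specialisation}\label{sectend}
The polynomial $f=\det\widetilde Q$ is non-zero. It has degree $O(d_j)$ in $t_j$ and height $o(D)$. Its index at $\tau$ for the weights $d_j$ is $o(1)$. Otherwise, as $d_j/d_{j+1}$ is unbounded, (P) would make some $\tau_j$ a zero of a non-zero polynomial of bounded degree and of height $o(D)/d_j=o(h_j)$. This is impossible, since $\tau_j$ is algebraically independent over $K_j$.

Each $x_j$ is generic, so $t$ is \'etale at $x$, and functions on $W$ expand as power series in $y=t-\tau$. Multiplying $\widetilde Q\mathbf w=Q\prod_jq_j^{e_j}\,\mathbf w$ by the adjugate matrix shows that $Q$ divides $f$. So $Q$ also has index $o(1)$. Among the monomials $y^\kappa$ occurring in any of the $Q_i$, choose one which minimises $\sum_j|\kappa_j|/d_j$. Let $b_i$ be its coefficient in $Q_i$. Then $b\neq0$, and
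\begin{equation}\label{spec}
\sum_j|\kappa_j|h_j=o(D)\ ,\qquad\sum_ib_i\,z(x)^{ia}=0\ ,
\end{equation}
the second equation being the coefficient of $y^\kappa$ in (\ref{rel}).

It remains to bound $h(b)$. Write a coordinate $u$ of $V_j$ as $u(x)(1+\psi(y_j))$. Its minimal polynomial over $K_j(t_j)$ gives an equation $\psi=\Phi(y_j,\psi)$. Here $\Phi$ is a polynomial of bounded degree, its coefficients have height $O(h_j)$, and each of its monomials is divisible by $\psi^2$ or by a variable of $y_j$. Consider these coefficients for all the coordinates of $V_j$. For finite $v$, let $E_{jv}$ be the maximum of $1$ and their absolute values. For archimedean $v$, let it be $2$ plus the sum of their absolute values. Then $\sum_v\delta_v\log E_{jv}=O(h_j)$.

Give power series in $y_j$ the norm of radius $E_{jv}^{-2}$, defined by a supremum for finite $v$ and by a sum for archimedean $v$. Iterating $\Phi$ from $0$ shows that $\psi$ has norm at most $E_{jv}^{-1}$. So $(1+\psi)^{\pm1}$ has norm at most $1$ for finite $v$, and at most $2$ otherwise. The coefficient of $y^\kappa$ in $u^\lambda$ is therefore bounded by
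$$|x^\lambda|_v\prod_jE_{jv}^{2|\kappa_j|}\ ,$$
multiplied by $2^{|\lambda|_1}$ if $v$ is archimedean. Summing over $v$, and using (\ref{Lambda}), (\ref{spec}) and the height of the $Q_i$, we find $h(b)=o(D)$.

By (\ref{spec}), $a\,h(z(x))\leq h(b)+\log2=o(D)$. But $a\,h(z(x))\asymp d_1h_1=D$. This contradiction proves proposition \ref{propH}. \qed

\subsection{Points of bounded degree}

\begin{cor}\label{corZP}
Let $\Gamma\subset{}^*\Qb^\times$ be generated by finitely many families of bounded degree over $\Q$, and have members of rank at most $r$. Then $\rk\Gamma\leq r+\td\Q(\Gamma)$.
\end{cor}

\begin{proof}
Let $\Gamma_0=\Gamma\cap\Qb^\times$ have rank $r_0$. The quotient $\Gamma/\Gamma_0$ is free, of rank $\rho$ say. Let $y=(y_\nu)_\nu$ be a basis of a complement. By Northcott's theorem, every non-trivial monomial in $y$ has unbounded height.

Fix an integer $l>r_0$. Define an ultrafilter on $l$-tuples of indices: a set is large if it contains $(\nu_1,\ldots,\nu_l)$ for almost all $\nu_1$, for almost all $\nu_2$, and so on in this order. Consider the family $(y_{\nu_1},\ldots,y_{\nu_l})$. A non-trivial monomial in it has unbounded height, as one sees from the last block which occurs. So it generates a group of rank $l\rho$ to which proposition \ref{propH} applies. Each $y_\nu$ has rank at most $r-r_0$ modulo $\Gamma_0$, and each block satisfies the algebraic relations of $y$ over $\Q$. Hence
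$$l\rho\leq r_0+l(r-r_0)+l\td\Q(\Gamma)\ .$$
Since $l>r_0$, this gives $\rho+r_0\leq r+\td\Q(\Gamma)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmopt} (1)]
Suppose that no $B$ works. Choose a counterexample $(K,S,x_1,\ldots,x_N)$ for each positive integer $B$, and take a non-principal ultrafilter on these integers. The fields have degree at most $2s+2$. The group $\Gamma$ generated by the families $x_j$ and $1-x_j$ has rank $2N$, and has members of rank at most $s$. By corollary \ref{corZP},
$$2N\leq s+\td\Q(x_1,\ldots,x_N)\leq s+N\ .$$
This is absurd if $N=s+1$.

If $K=\Q$ and $N=s$, it shows that the $x_j$ are algebraically independent. Then $\Gamma$ and the constant $2$ generate a group of rank $2s+1$. But $X_S$ is empty unless $2\in S$, so this group still has members of rank at most $s$. This again contradicts corollary \ref{corZP}.
\end{proof}

\section{Lower bounds}\label{sectlower}

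In this section $K=\Q$. We use the notation of \S\ref{sectper}, with $k$ large enough to include all the polylogarithms which occur.

\subsection{The number of points}

\begin{proof}[Proof of theorem \ref{thmopt} (2)]
The upper bound is part (1). Let $N\leq s-3$, and let $P\in\Or(\Pi^N)$ vanish on $X_S^N$ whenever $|S|=s$. We show that $P=0$.

Fix distinct positive integers $a_1,\ldots,a_N$. The linear forms $p$, $q$ and $r_j=q+4^{a_j}p$ in the variables $p,q$ are pairwise non-proportional. Modulo any prime they can be made simultaneously non-zero: take $p=q=1$ modulo $2$, and otherwise take $p=1$ and $-q$ a quadratic non-residue. By the theorem of Green, Tao and Ziegler \cite{GTZ}, such a system takes prime values at $\gg Y^2/(\log Y)^{N+2}$ points of $[1,Y]^2$ for large $Y$. We may therefore take $p,q,r_1,\ldots,r_N$ to be distinct odd primes.

Let $S$ be a set of $s$ primes containing these and $2$. Put $x_j=-4^{a_j}p/q$, so that $1-x_j=r_j/q$, and let $A=\{x_1,\ldots,x_N\}\subset X_S$. By (\ref{nu}) for the primes $2$ and $r_j$, the Lie algebra of $G_A$ contains $(a_1e_0,\ldots,a_Ne_0)$, and contains the vector $e_1$ of each factor. Taking brackets, it contains $e_1,\ldots,e_k$ in each factor. So $G_A$ contains every point of $\Pi^N$ whose $L_0$-coordinates are $(a_1,\ldots,a_N)$, and $P$ vanishes at all such points. The tuples $(a_j)$ are Zariski-dense, so $P=0$.

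If there are infinitely many Mersenne primes, argue in the same way with $N\leq s-1$, $x_j=2^{a_j}$ and $r_j=2^{a_j}-1$ prime. The $a_j$ are now distinct elements of an infinite set, so the tuples are again Zariski-dense.
\end{proof}

\subsection{A single determinant}
For $p\notin S$, the functions $\log,\Li_1,\ldots,\Li_k$ of Coleman define a map $\mathbf L:X(\Z_p)\to\Pi(\Q_p)$. They are analytic on each residue disc and algebraically independent there. There is a point $\eta_p\in U_S(\Q_p)$ with $\phi_x(\eta_p)=\mathbf L(x)$ for all $x\in X_S$; see \cite{CU} and \cite[\S2]{CDC}.

\begin{lem}\label{lemzeros}
Let $0\neq P\in\Or(\Pi)\otimes\Q_p$, and suppose that its right translates span a space of dimension $n$. Then $f=P(\mathbf L)$ has $O(pn^2)$ zeros on $X(\Z_p)$, with an absolute implied constant.
\end{lem}

\begin{proof}
The left translates also span a space of dimension $n$, since both dimensions equal the rank of the tensor $\Delta P$. Let $Q_1,\ldots,Q_n$ be a basis of it, and put $f_i=Q_i(\mathbf L)$. Differentiation in $x$ is induced by the operator
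$$\frac\partial{\partial x}+\frac{e_0}x+\frac{e_1}{1-x}\ ,$$
where $e_0,e_1$ act as left-invariant vector fields. It commutes with left translations, which act on the $Q_i$ with determinant one. So all $n\times n$ minors of the matrix $(f_i^{(l)})_{i,l}$ are independent of $\mathbf L$: they are polynomials in $1/x$ and $1/(1-x)$. The Wronskian is non-zero and has degree at most $n(n-1)/2$ in these, so it has at most $n(n-1)$ zeros.

Work on a residue disc, with Gauss norms $|\cdot|_\rho$ for $\rho\leq1$. Define rational functions $G_{lj}$ by $f_i^{(l)}/l!=\sum_{j<n}G_{lj}f_i^{(j)}$ for all $i$. Since the $f_i$ are analytic on the open disc, the theorem of Dwork and Robba \cite[Theorem IV.3.1]{DGS} gives $|G_{lj}|_1\leq l^{n-1}$ for $l\geq1$. By Cramer's rule, $G_{lj}$ is a bounded analytic function divided by the Wronskian. Hence $|G_{lj}|_\rho\leq l^{n-1}\rho^{-n(n-1)}$, and so
$$|f^{(l)}/l!|_\rho\leq l^{n-1}\rho^{-n^2}|f|_\rho\ .$$
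Take $\rho=1/p$. Let $c_i$ be the Taylor coefficients of $f$, and let $l$ be the largest index with $|c_l|\rho^l=|f|_\rho$. By Strassmann's theorem, $f$ has at most $l$ zeros among the $\Z_p$-points of the disc. If $l\geq1$, the left side above is at least $|c_l|=p^l|f|_\rho$. Thus $l\leq n^2+n\log_pl$, and $l=O(n^2)$. There are fewer than $p$ discs.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmdet}]
We may assume $\epsilon<1/2$. We first produce many points, following Erd\H{o}s, Stewart and Tijdeman \cite{EST}. Put $t=\lfloor s/3\rfloor$ and $u=\lfloor t^{(1-\epsilon)/2}\rfloor$. Choose two disjoint sets of $t$ primes in $(3,Y]$, where $Y=O(t\log t)$. Let $a$ be $2$ times a product of $u$ distinct primes from the first set, and $b$ be $3$ times such a product from the second. There are $\binom tu^2\geq t^{(1+\epsilon)u}$ pairs $(a,b)$, and $a+b\leq5Y^u$. So for large $s$, some integer $c$ has at least $e^u$ representations $a+b$. It is prime to $6$ and has $o(t)$ prime factors. Let $S$ be a set of $s$ primes containing all those used. The resulting fractions $a/c$ form a set $A\subset X_S$ with $|A|\geq e^u$.

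By (\ref{nu}), $d\phi_x(\nu_2)=e_0$ and $d\phi_x(\nu_3)=-e_1$ for every $x\in A$. So $G_A$ contains the diagonal copy of $\Pi$.

Call an $N$-dimensional subspace of $\Or(\Pi)$ \emph{degenerate} if, for a basis $(Q_i)$ and all $x_1,\ldots,x_N\in A$, the function $(\gamma_x)_{x\in A}\mapsto\det(Q_i(\gamma_{x_j}))$ vanishes on $G_A$. The span of the $P_i$ is degenerate by hypothesis. It lies in a finite-dimensional space stable under right translation. The degenerate subspaces of that space form a closed subvariety of a Grassmannian, which is stable under $\Pi$ because $G_A$ contains the diagonal. By Borel's fixed point theorem for split solvable groups \cite[Proposition 15.2]{Bo}, there is a degenerate subspace $E$, defined over $\Q$, which is stable under right translation.

Evaluating at $\eta_p$ gives a non-zero $P\in E\otimes\Q_p$ such that $P(\mathbf L)$ vanishes on $A$. Take $p$ to be the least prime outside $S$, so that $p=O(s\log s)$. By lemma \ref{lemzeros}, $e^u\leq|A|=O(N^2s\log s)$. The theorem follows.
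\end{proof}

\subsection{Discussion}
\begin{enumerate}
\item We do not decide unconditionally which of $s-2$, $s-1$, $s$ is the value of $N(s)$.
\item We do not know whether the exponent $3$ in theorem \ref{thmexp} can be lowered to $1$, which is the limit set by theorem \ref{thmopt}.
\item The equations (\ref{eqopt}) and (\ref{eqexp}) concern actual points. Unlike Brown's determinant, they are not asserted for the virtual cocycles of \cite[\S10]{Br}.
\end{enumerate}

\end{document}
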